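\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{THM}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fn}{\mathfrak n}
\newcommand{\pH}{{}^p\!H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sing}{SS}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title[Hessenberg expansions of Lusztig varieties]{Hessenberg expansions of Lusztig varieties for the Markov trace}
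\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haiman conjectured that no character of the Hecke algebra of $S_n$ can distinguish a Kazhdan--Lusztig basis element from a suitable sum of the basis elements attached to Hessenberg varieties. Abreu and Nigro found a counterexample. We prove that the conjecture is true for the Markov trace, for every permutation, with the number of summands and the degrees that Haiman predicted. The main step is a microlocal bound for the restriction of an intersection complex to the fixed points of a torus. It follows that the graded Betti table of the intersection cohomology of any Schubert variety of type $A$ is a sum of shifted Betti tables of regular nilpotent Hessenberg varieties. It also follows that a class function depending only on the number of cycles is nonnegative on the Kazhdan--Lusztig basis at $q=1$ exactly when it is monomial positive.
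\end{abstract}
\maketitle

\section{Introduction and Results}

\noindent This paper compares Hessenberg varieties with a larger family of singular subvarieties of the flag variety, the Lusztig varieties. Hessenberg varieties of regular elements are paved by affines \cite{T,P}, and in the regular nilpotent case the Poincar\'e polynomial is a product of $q$-integers. We prove that a two-variable invariant of an arbitrary Lusztig variety for $GL_n(\C)$ is a sum of the corresponding products for Hessenberg varieties.

Let $\B$ be the variety of complete flags in $\C^n$, and let $S$ be an invertible matrix with distinct eigenvalues. For $w\in S_n$, the Lusztig variety $Y_w$ consists of the flags $F$ such that the relative position of $F$ and $SF$ is at most $w$. The group $S_n$ acts on $IH^*(Y_w)$. This graded representation records the characters of the Kazhdan--Lusztig element $C_w$ \cite{AN2}. Each Hessenberg function $h$ determines a \emph{codominant} permutation $w_h$. For $w=w_h$ one obtains the cohomology of the regular semisimple Hessenberg variety $\B(S,h)$ \cite{BC,CHSS}.

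Haiman made two conjectures about these characters. Conjecture 2.1 of \cite{H} asserts that the monomial characters of $C_w$ have nonnegative, unimodal coefficients. For codominant $w$, nonnegativity is due to Hikita at $q=1$ \cite{Hi}, and the graded statement is the subject of the preprint \cite{O}. For arbitrary $w$, hook shapes are treated in \cite{M,Hook}.

Conjecture 3.1 of \cite{H} proposed a reduction of all permutations to the codominant ones. It asserts that $C_w$ has the same characters as a sum of $P_{e,w}(1)$ codominant elements, whose lengths are prescribed by the Kazhdan--Lusztig polynomial $P_{e,w}(q)$. Abreu and Nigro proved this for smooth $w$ and disproved it in $S_8$ \cite{AN1}. Our main result shows that the reduction holds without change for the Markov traces $\Tr_N$, the traces that define the HOMFLY polynomial.

Write $e_j(h)=h(j)-j$ and $|h|=\sum_j e_j(h)$. Let $X_w\subset\B$ be the Schubert variety of $w$. The ring $R=\C[x_1,\dots,x_n]$ acts on $IH^*(X_w)$ by the Chern classes of the tautological line bundles.

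\begin{THM}
Let $w\in S_n$ and $m=P_{e,w}(1)$. There are Hessenberg functions $h_1,\dots,h_m$ such that the numbers $d_i=(\ell(w)-|h_i|)/2$ are nonnegative integers and the following hold.
\begin{enumerate}
\item $P_{e,w}(q)=\sum_i q^{d_i}$.
\item $\Tr_N(C_w)=\sum_i\Tr_N(C_{w_{h_i}})$ for all $N\in\Z$. In particular, the graded Frobenius characteristics of $IH^*(Y_w)$ and $\bigoplus_i H^{*-2d_i}(\B(S,h_i))$ agree at $(1,q,\dots,q^{N-1})$ for all $N\geq1$.
\item If $X$ is regular nilpotent, then the $R$-modules $IH^*(X_w)$ and $\bigoplus_i H^{*-2d_i}(\B(X,h_i))$ have the same graded Betti numbers.
\end{enumerate}
\end{THM}

Theorems \ref{main} and \ref{betti} contain the explicit formulas. For smooth Schubert varieties there is a single summand, and a product formula of this kind was obtained by Webster and Williamson \cite{WW}. Corollary \ref{cycles} deduces what Conjecture 2.1 predicts, at $q=1$, for class functions that depend only on the number of cycles. We do not prove Conjecture 2.1 itself: the Markov traces span only a proper subspace of the space of traces once $n\geq4$.

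As in Precup's construction of pavings \cite{P}, we pass to a Levi subgroup by taking fixed points of a torus. That this operation is positive on the Kazhdan--Lusztig basis is known; see \cite{BB,GH}. Its description by primitive cohomology follows Bernstein and Lunts \cite{BL}. A categorical form of its relation to the partial trace appears in \cite{GHMN}. These ingredients express $\Tr_N(C_w)$ as a sum of products. To show that each product comes from a Hessenberg variety we need an upper bound on the degrees that occur, given in Proposition \ref{bound}. Bounds of a similar nature are known for convolution products of modules over quiver Hecke algebras \cite{KKKO}; our argument uses singular supports instead.

Section \ref{prelim} collects the results we quote. Section \ref{fixed} carries out the reduction to fixed points and proves the degree bound. We compute the Markov trace in Section \ref{markov}, and treat Betti tables and class functions in Section \ref{conseq}.

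\section{Preliminaries}\label{prelim}

All varieties are complex, and all sheaves and cohomology groups have complex coefficients. Functors on sheaves are derived.

\subsection{Notation}
Let $q=v^2$ and $[k]=(v^k-v^{-k})/(v-v^{-1})$ for $k\in\Z$. Let $\cH_n$ be the Hecke algebra of $S_n$ over $\Q(v)$, with standard basis $T_w$ and relations $(T_s-q)(T_s+1)=0$. The Kazhdan--Lusztig basis \cite{KL} is
\[
C_w=v^{-\ell(w)}\sum_{y\leq w}P_{y,w}(q)\,T_y .
\]
It is fixed by the bar involution, which sends $v$ to $v^{-1}$.

We identify $S_{n-1}$ with the stabilizer of $1$ in $S_n$ and put $s=(1\,2)$. For $n\geq2$,
\begin{equation}\label{span}
\cH_n=\cH_{n-1}+\cH_{n-1}C_s\cH_{n-1}.
\end{equation}
The group $S_0$ consists of the empty permutation, and $\cH_0=\cH_1=\Q(v)$.

Let $\cO_w\subset\B\times\B$ be the set of pairs in relative position $w$. Let $\IC_w$ be the intersection complex of its closure, normalized to be perverse. By \cite{KL2}, its stalk at a point of $\cO_x$ has Poincar\'e polynomial
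\begin{equation}\label{stalk}
v^{-\dim\cO_w}P_{x,w}(v^2),\qquad \dim\cO_w=\ell(w)+\tbinom n2 .
\end{equation}

\subsection{Hessenberg and Lusztig Varieties}\label{hess}

\begin{defn}
A Hessenberg function is a nondecreasing map $h$ from $\{1,\dots,n\}$ to itself with $h(j)\geq j$ for all $j$. Its exponents are the numbers $e_j(h)=h(j)-j$. For a matrix $X$, set
\[
\B(X,h)=\{F\in\B: XF_j\subset F_{h(j)}\text{ for all }j\}.
\]
\end{defn}

The permutations $y$ with $y(j)\leq h(j)$ for all $j$ form a Bruhat interval $[e,w_h]$, on which $P_{y,w_h}=1$ \cite[\S3]{H}. Choosing $y(1),y(2),\dots$ in turn gives
\begin{equation}\label{rook}
\sum_{y\leq w_h}q^{\ell(y)}=\prod_j(1+q+\dots+q^{e_j(h)}).
\end{equation}

For a representation $M$ of $S_n$ graded in even degrees, let $\ch_qM=\sum_jq^j\ch M^{2j}$, where $\ch$ is the Frobenius characteristic. Let $\chi^\lambda$ be the irreducible characters of $\cH_n$, labeled so that $\chi^{(n)}(T_y)=q^{\ell(y)}$. By \cite[Theorem 1.5]{AN2}, and by \cite{BC,CHSS} respectively,
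\begin{equation}\label{char}
\ch_q IH^*(Y_w)=v^{\ell(w)}\sum_\lambda\chi^\lambda(C_w)s_\lambda,
\qquad
\ch_qH^*(\B(S,h))=\ch_qIH^*(Y_{w_h}).
\end{equation}

\subsection{Markov Traces}
For $N\in\Z$ define a trace on $\cH_n$ by
\begin{equation}\label{weights}
\Tr_N=\sum_{\lambda\vdash n}\Big(\prod_{b\in\lambda}\frac{[N+c(b)]}{[\mathrm{hook}(b)]}\Big)\chi^\lambda ,
\end{equation}
where $c(b)$ is the content of the box $b$. For $N\geq1$, the coefficient of $\chi^\lambda$ is $s_\lambda(v^{1-N},v^{3-N},\dots,v^{N-1})$. Ocneanu's formula for the weights of the Markov trace \cite[\S5]{J} says that, for $a\in\cH_{n-1}$,
\begin{equation}\label{ocneanu}
\Tr^{\cH_n}_N(a)=[N]\Tr^{\cH_{n-1}}_N(a),\qquad
\Tr^{\cH_n}_N(aC_s)=[N+1]\Tr^{\cH_{n-1}}_N(a).
\end{equation}
This is usually stated for the stabilizer of $n$. The two versions differ by conjugation by the standard basis element of the longest permutation.

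\subsection{Cells and Nilpotent Elements}
Let $r(w)$ be the length of a longest decreasing subsequence of $w$. It is $0$ for the empty permutation.

\begin{lem}\label{radical}
For $r\geq0$, the radical of the bilinear form $(a,b)\mapsto\Tr_{-r}(ab)$ on $\cH_n$ is spanned by the $C_w$ with $r(w)>r$.
\end{lem}
\begin{proof}
The algebra $\cH_n$ is split semisimple. By \eqref{weights}, the coefficient of $\chi^\lambda$ in $\Tr_{-r}$ vanishes exactly when $\lambda_1>r$. So the radical is the sum of the blocks with $\lambda_1>r$. Two-sided cells of $S_n$ are given by Robinson--Schensted shapes and are ordered by dominance \cite{KL,G}. Hence this sum of blocks has the stated basis.
\end{proof}

For a flag $F$, let $\fn_F=\{\xi:\xi F_j\subset F_{j-1}\text{ for all }j\}$. The trace form identifies $\fn_F$ with $T_F^*\B$. The conormal space to $\cO_y$ at $(F,G)$ is then $\{(\xi,-\xi):\xi\in\fn_F\cap\fn_G\}$.

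\begin{lem}[Steinberg \cite{S}]\label{steinberg}
If $(F,G)\in\cO_y$, then a generic element of $\fn_F\cap\fn_G$ has exactly $r(y)$ Jordan blocks.
\end{lem}

\subsection{A lemma on singular supports}
We need the following standard properties of the singular support $\Sing$. See Propositions 5.4.4 and 5.4.5 and Section 10.3 of \cite{KS}.

\begin{lem}\label{ss}
Let $K$ be a constructible complex on a smooth variety.
\begin{enumerate}
\item Suppose the cohomology sheaves of $K$ are locally constant along the integral curves of a vector field. Then every covector in $\Sing(K)$ annihilates that vector field.
\item Suppose $K$ lives on $A\times Y$, with $A$ smooth and projective, and let $\pi$ be the projection to $Y$. Then every covector in $\Sing(\pi_*K)$ is the $Y$-component of a covector in $\Sing(K)$.
\item The set $\Sing(K)$ contains the singular support of every composition factor of every perverse cohomology sheaf $\pH^j(K)$.
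\end{enumerate}
\end{lem}

\section{Fixed Point Reduction}\label{fixed}

Define $\eps:\cH_n\to\cH_{n-1}$ by $\eps(T_x)=T_x$ for $x\in S_{n-1}$, and $\eps(T_x)=0$ otherwise. This is a map of $\cH_{n-1}$-bimodules. Define integers $m_k(y,w)$ by
\begin{equation}\label{mdef}
\eps(C_w)=\sum_{y\in S_{n-1}}\sum_{k\in\Z}m_k(y,w)\,v^{-k}C_y .
\end{equation}
If $w\in S_{n-1}$, the only nonzero coefficient is $m_0(w,w)=1$. Until further notice we assume $n\geq2$ and $w\notin S_{n-1}$.

Write $V=\C^n=\C f\oplus V'$. Let $\B'$ be the flag variety of $V'$ and put $Y=\B'\times\B'$. For $y\in S_{n-1}$, the symbols $\cO_y$ and $\IC_y$ now refer to $Y$. Given $F\in\B'$ and $u\in V'$, define a flag $F^u$ in $V$ by
\[
F^u_j=\C(f+u)+F_{j-1}.
\]
Consider the morphism
\[
\Phi:V'\times Y\to\B\times\B,\qquad (u,F,G)\mapsto(F^0,G^u).
\]
It is equivariant for the Levi subgroup $L=GL(\C f)\times GL(V')$. The first factor of $L$ scales $u$, and its fixed locus is $\{0\}\times Y$. The relative position of $\Phi(u,F,G)$ lies in $S_{n-1}$ exactly when $u=0$. In that case it is the relative position of $(F,G)$.

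\begin{lem}\label{slice}
The morphism $GL(V)\times^L(V'\times Y)\to\B\times\B$ induced by $\Phi$ is smooth and surjective.
\end{lem}
\begin{proof}
The source parametrizes pairs of flags in $V$ together with a hyperplane containing the line of neither flag. It is therefore open in $\B\times\B\times\PP(V^*)$, and the morphism is the projection.
\end{proof}

By Lemma \ref{slice}, a shift of $\Phi^*\IC_w$ is the intersection complex $K$ of the closure of $\Phi^{-1}(\cO_w)$. This variety has dimension $\ell(w)+\binom{n-1}2$.

Let $K^\circ$ be the restriction of $K$ to $(V'-\{0\})\times Y$. Let $a$ be the quotient map from this set to $\PP(V')\times Y$. Since $\Phi^{-1}(\cO_w)$ is stable under scaling, $K^\circ=a^*\overline K[1]$ for an intersection complex $\overline K$ on $\PP(V')\times Y$.

Let $\pi:\PP(V')\times Y\to Y$ be the projection, let $\eta$ be the hyperplane class, and put $A^j=\pH^j(\pi_*\overline K)$. The decomposition theorem and the relative hard Lefschetz theorem \cite{BBD} give
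\begin{equation}\label{HL}
\pi_*\overline K\cong\bigoplus_jA^j[-j],\qquad \eta^j:A^{-j}\xrightarrow{\ \sim\ }A^j\quad(j\geq0).
\end{equation}
Each $A^j$ is semisimple and $GL(V')$-equivariant. The stabilizers in $GL(V')$ of points of $Y$ are connected, so $A^j$ is a direct sum of sheaves $\IC_y$. For $j\geq0$, let $Q^{-j}$ be the kernel of $\eta^{j+1}$ on $A^{-j}$. Then $A^{-j}=Q^{-j}\oplus\eta A^{-j-2}$.

\begin{prop}\label{primitive}
We have $m_k(y,w)=0$ for $k\leq0$. For $k\geq1$, the number $m_k(y,w)$ is the multiplicity of $\IC_y$ in $Q^{1-k}$.
\end{prop}
\begin{proof}
Let $i$ be the inclusion of $\{0\}\times Y$ in $V'\times Y$. Let $\jmath$ be the inclusion of the complement, and put $\rho=\pi a$.

Since $K=\jmath_{!*}K^\circ$, the complex $i^*K$ lies in perverse degrees $\leq-1$, and $i^!K$ lies in perverse degrees $\geq1$. Scaling contracts $V'\times Y$ onto $\{0\}\times Y$, so $i^*\jmath_*K^\circ=\rho_*K^\circ$. The triangle $i^!K\to i^*K\to i^*\jmath_*K^\circ$ now shows that
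\[
i^*K={}^p\tau_{\leq-1}\,\rho_*K^\circ .
\]

The $\C^*$-bundle $a$ has a Gysin triangle
\[
\pi_*\overline K[-1]\xrightarrow{\ \eta\ }\pi_*\overline K[1]\longrightarrow\rho_*K^\circ\xrightarrow{+1}.
\]
For $k\geq1$ the map $\eta:A^{-k}\to A^{2-k}$ is injective. Hence
\[
\pH^{-k}(\rho_*K^\circ)=A^{1-k}/\eta A^{-1-k}\cong Q^{1-k}.
\]
By \eqref{HL}, the complex $\bigoplus_{k\geq1}Q^{1-k}[k]$ is a direct summand of $\pi_*\overline K[1]$. It lies in perverse degrees $\leq-1$, so its map to $\rho_*K^\circ$ factors through $i^*K$. The resulting map is an isomorphism on perverse cohomology. Therefore
\[
i^*K\cong\bigoplus_{k\geq1}Q^{1-k}[k].
\]

Let $m'_k(y)$ be the multiplicity of $\IC_y$ in $Q^{1-k}$. Take stalks at a point of $\cO_x\subset Y$, apply \eqref{stalk}, and cancel $v^{-\binom{n-1}2}$. This gives
\[
v^{-\ell(w)}P_{x,w}(q)=\sum_{y}\sum_{k\geq 1}m'_k(y)\,v^{-k-\ell(y)}P_{x,y}(q)\qquad(x\in S_{n-1}).
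\]
Comparing with \eqref{mdef} completes the proof.
\end{proof}

The sheaf $\overline K$ has a symmetry in addition to $GL(V')$-equivariance. It moves $F$ while fixing both $u$ and $G$.

\begin{lem}\label{symmetry}
Let $u\in V'$, and let $g\in GL(V')$ have the form $g(x)=x+\varphi(x)u$ for a linear form $\varphi$. Then $\Phi(u,gF,G)$ and $\Phi(u,F,G)$ have the same relative position.
\end{lem}
\begin{proof}
Define $\tilde g$ on $V$ by $\tilde gf=f$ and $\tilde gx=x+\varphi(x)(f+u)$ for $x\in V'$. It induces $g$ on $V/\C f$. So it is invertible and carries $F^0$ to $(gF)^0$. It also preserves the line $\C(f+u)$ and induces the identity on the quotient by that line. So it fixes $G^u$.
\end{proof}

We now allow $w$ to be arbitrary again.

\begin{prop}\label{bound}
Let $n\geq1$, $w\in S_n$ and $y\in S_{n-1}$. Then $m_k(y,w)\geq0$. If $m_k(y,w)\neq0$, then $0\leq k\leq r(y)$.
\end{prop}
\begin{proof}
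This is clear for $w\in S_{n-1}$, so assume $w\notin S_{n-1}$. By Proposition \ref{primitive}, only the upper bound needs proof.

Put $r=r(y)$. By Lemma \ref{steinberg}, choose $(F,G)\in\cO_y$ and $\xi\in\fn_F\cap\fn_G$ with $\dim\ker\xi=r$. Choose a complement $Z$ to $\ker\xi$ in $V'$. Let $\overline K_Z$ be the restriction of $\overline K$ to $\PP(Z)\times Y$, and let $D$ be its direct image on $Y$. If $Z=0$, then $D=0$.

We claim that $\IC_y$ is not a composition factor of any $\pH^j(D)$. Let $u$ be a local nonvanishing section of the tautological line bundle on $\PP(Z)$, and let $\varphi$ be a linear form on $V'$. The endomorphism $x\mapsto\varphi(x)u$, acting on the first flag only, defines a vector field on an open subset of $\PP(Z)\times Y$. Its exponentials have the form required in Lemma \ref{symmetry}. So the cohomology sheaves of $\overline K_Z$ are locally constant along its integral curves.

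A covector with $Y$-component $(\xi_1,\xi_2)$ takes the value $\varphi(\xi_1u)$ on this vector field. Since $\varphi$ is arbitrary, Lemma \ref{ss}(1) shows that $\xi_1u=0$ on $\Sing(\overline K_Z)$. By Lemma \ref{ss}(2), every $(\xi_1,\xi_2)\in\Sing(D)$ satisfies $Z\cap\ker\xi_1\neq0$. Thus $(\xi,-\xi)\notin\Sing(D)$. But this covector is conormal to $\cO_y$, so it lies in $\Sing(\IC_y)$. The claim follows from Lemma \ref{ss}(3).

The class of $\PP(Z)$ in $\PP(V')$ is $\eta^r$. As a morphism $\C\to\C[2r]$ of constant sheaves on $\PP(V')$, this class is restriction to $\PP(Z)$ followed by the Gysin map. Tensoring with $\overline K$ and applying $\pi_*$ gives a factorization
\[
\eta^r:A^{j}\longrightarrow\pH^j(D)\longrightarrow A^{j+2r}.
\]
Suppose $k>r$. Then $\eta^r$ is injective on $A^{1-k}$ by \eqref{HL}, so $A^{1-k}$ embeds in $\pH^{1-k}(D)$. By the claim, $\IC_y$ does not occur in $A^{1-k}$. Proposition \ref{primitive} gives $m_k(y,w)=0$.
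\end{proof}

\begin{rem}
The bound is attained when $w$ and $y$ are the longest elements of $S_n$ and $S_{n-1}$. In that case $\eps(C_w)=v^{1-n}C_y$ and $r(y)=n-1$.
\end{rem}

\section{The Markov trace of $C_w$}\label{markov}

In this section we iterate the reduction of Section \ref{fixed}. Define $\bar\eps(x)=\overline{\eps(\bar x)}$. This is again a map of $\cH_{n-1}$-bimodules. For $N\in\Z$ put
\[
E_N=\frac{v^N\bar\eps-v^{-N}\eps}{v-v^{-1}}:\cH_n\to\cH_{n-1}.
\]

\begin{lem}\label{partial}
We have $\Tr_N^{\cH_n}=\Tr_N^{\cH_{n-1}}\circ E_N$, and
\[
E_N(C_w)=\sum_{y,k}m_k(y,w)\,[N+k]\,C_y .
\]
\end{lem}
\begin{proof}
The formula follows from \eqref{mdef} and the bar invariance of the Kazhdan--Lusztig basis. In particular $E_N(1)=[N]$. Since $\eps(C_s)=v^{-1}$, we also have $E_N(C_s)=[N+1]$. Hence $E_N(aC_sb)=[N+1]ab$ for $a,b\in\cH_{n-1}$. The first assertion now follows from \eqref{span}, \eqref{ocneanu} and the trace property.
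\end{proof}

When $r$ increases in passing from $y$ to $w$, the bound of Proposition \ref{bound} is an equality.

\begin{lem}\label{jump}
Suppose $m_k(y,w)\neq0$ and $r(w)>r(y)$. Then $r(w)=r(y)+1$ and $k=r(y)$.
\end{lem}
\begin{proof}
Put $r=r(w)-1$, so that $r\geq r(y)$. By Lemmas \ref{radical} and \ref{partial}, for all $a\in\cH_{n-1}$,
\[
\Tr_{-r}(E_{-r}(C_w)\,a)=\Tr_{-r}(C_wa)=0 .
\]
Apply Lemma \ref{radical} to $\cH_{n-1}$. Since $r(y)\leq r$, the coefficient of $C_y$ in $E_{-r}(C_w)$ vanishes. At $v=1$ this says
\[
\sum_jm_j(y,w)\,(r-j)=0 .
\]
By Proposition \ref{bound}, every term of this sum is nonnegative. Hence $k=r$. Since $k\leq r(y)\leq r$, both assertions follow.
\end{proof}

\begin{defn}
A chain for $w\in S_n$ consists of permutations $y_i\in S_i$ for $0\leq i\leq n$, with $y_n=w$, and integers $k_1,\dots,k_n$, such that
\[
\prod_{i=1}^nm_{k_i}(y_{i-1},y_i)\neq0 .
\]
This product is the multiplicity of the chain. Sums over chains are taken with multiplicity.
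\end{defn}

\begin{prop}\label{exponents}
For every chain there is a Hessenberg function whose exponents are a rearrangement of $k_1,\dots,k_n$.
\end{prop}
\begin{proof}
Let $M=\max_ir(y_i)$. The sequence $r(y_i)$ starts at $0$, and by Lemma \ref{jump} it increases by at most one at each step. So for each $j$ with $0\leq j<M$, some step goes from $j$ to $j+1$. At that step $k_i=j$, again by Lemma \ref{jump}. On the other hand, $0\leq k_i\leq M$ for all $i$ by Proposition \ref{bound}. The set of values of the $k_i$ is therefore $\{0,\dots,M-1\}$ or $\{0,\dots,M\}$.

Rearrange the $k_i$ as $e_1\geq\dots\geq e_n$. Then $e_n=0$ and $e_j-e_{j+1}\leq1$. Thus $h(j)=j+e_j$ is nondecreasing, with $h(j)\geq j$ and $h(n)=n$.
\end{proof}

\begin{thm}\label{main}
Let $w\in S_n$. List the chains for $w$ with multiplicity, and let $h_1,\dots,h_m$ be Hessenberg functions attached to them by Proposition \ref{exponents}. Put $d_i=(\ell(w)-|h_i|)/2$. Then $P_{e,w}(q)=\sum_iq^{d_i}$, and for all $N\in\Z$,
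\[
\Tr_N(C_w)=\sum_{i=1}^m\prod_{j=1}^n[N+e_j(h_i)]=\sum_{i=1}^m\Tr_N(C_{w_{h_i}}).
\]
For $N\geq1$, the symmetric functions $\ch_qIH^*(Y_w)$ and $\sum_iq^{d_i}\ch_qH^*(\B(S,h_i))$ take the same value at $(1,q,\dots,q^{N-1})$, namely
\[
\sum_{i=1}^mq^{d_i}\prod_{j=1}^n\frac{1-q^{N+e_j(h_i)}}{1-q}.
\]
\end{thm}
\begin{proof}
The composite of the maps $\eps$ from $\cH_n$ to $\cH_0$ extracts the coefficient of $T_e$. Hence
\[
v^{-\ell(w)}P_{e,w}(q)=\sum_iv^{-|h_i|}.
\]
This is the formula for $P_{e,w}$. It shows that $m=P_{e,w}(1)$ and that each $d_i$ is a nonnegative integer. Applying Lemma \ref{partial} $n$ times gives the first expression for $\Tr_N(C_w)$.

Now let $h$ be any Hessenberg function. Since $P_{e,w_h}=1$, the permutation $w_h$ has a single chain, and $\Tr_N(C_{w_h})=\prod_j[N+k_j]$. By \eqref{weights} we have $\Tr_1=\chi^{(n)}$. So \eqref{rook} gives
\[
\prod_j[1+k_j]=\prod_j[1+e_j(h)].
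\]
A product of $n$ positive quantum integers determines its factors. Indeed, unless the product is $1$, its largest factor is read off from the largest order of a root of unity $q$ at which it vanishes, and can then be cancelled. Thus the $k_j$ are the exponents of $h$. This proves the second expression.

Finally, by \eqref{char} and \eqref{weights}, the value of $\ch_qIH^*(Y_w)$ at $(1,q,\dots,q^{N-1})$ is $v^{\ell(w)+n(N-1)}\Tr_N(C_w)$. The last assertion follows by applying this to $w$ and to each $w_{h_i}$.
\end{proof}

\begin{rem}
Let $w=3412$, so that $C_w=C_{s_2}C_{s_1}C_{s_3}C_{s_2}$. Then
\[
\eps(C_w)=v^{-1}C_{s_2s_3s_2}+v^{-1}C_{s_2}.
\]
There are two chains, with exponents $(2,1,1,0)$ and $(1,1,0,0)$. We obtain $h_1=(3,3,4,4)$, $h_2=(2,3,3,4)$ and $P_{e,w}=1+q$. The theorem becomes the identity
\[
[2][N][N+1]^3=[N][N+1]^2[N+2]+[N]^2[N+1]^2 .
\]
\end{rem}

\begin{rem}
A chain determines only the multiset of exponents of $h_i$. The counterexample in \cite{AN1} shows that in general no choice of the $h_i$ works for all traces at once.
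\end{rem}

\section{Betti tables and class functions}\label{conseq}

Place the variables of $R$ in degree $2$. For a finitely generated $R$-module $M$ graded in even degrees, record its graded Betti numbers in the polynomial
\[
\beta(M)=\sum_{a,b}\dim\Tor_a^R(M,\C)_{2b}\;t^aq^b .
\]
Let $X$ be regular nilpotent. By \cite{AHHM}, the ring $H^*(\B(X,h))$ is the quotient of $R$ by a regular sequence of polynomials of degrees $e_j(h)+1$. Its Koszul resolution gives
\begin{equation}\label{koszul}
\beta\big(H^*(\B(X,h))\big)=\prod_j(1+tq^{e_j(h)+1}).
\end{equation}

\begin{thm}\label{betti}
In the notation of Theorem \ref{main},
\[
\beta\big(IH^*(X_w)\big)=\sum_{i=1}^mq^{d_i}\prod_{j=1}^n(1+tq^{e_j(h_i)+1})
=\sum_{i=1}^mq^{d_i}\beta\big(H^*(\B(X,h_i))\big).
\]
\end{thm}
\begin{proof}
Let $B_w$ be the indecomposable Soergel bimodule of $w$, with lowest degree $-\ell(w)$. It is free as a right $R$-module. With the appropriate choice of sides, $B_w\otimes_R\C$ is $IH^*(X_w)$ shifted down by $\ell(w)$.

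We use two facts about the Hochschild homology $HH_*(B_w)$; see \cite{Kh,Ra,WW}. First, it is free over $R$. Second, record its graded rank using $t$ for the homological degree and $v$ for the internal degree. This rank is the value at $C_w$ of the family of traces $\tau_n$ on $\cH_n$ determined by $\tau_0(1)=1$ and
\[
\tau_n(a)=(1+tv^2)\,\tau_{n-1}(a),\qquad
\tau_n(aC_s)=(v^{-1}+tv^3)\,\tau_{n-1}(a)\qquad(a\in\cH_{n-1}).
\]

Hochschild homology is computed by the Koszul complex of $B_w$ on the differences of the left and right actions of the $x_j$. This is a bounded complex of free right $R$-modules with free homology. So taking its homology commutes with $-\otimes_R\C$. After tensoring, it becomes the Koszul complex of $B_w\otimes_R\C$ on the $x_j$. Therefore
\[
\beta\big(IH^*(X_w)\big)=v^{\ell(w)}\tau_n(C_w).
\]

As in the proof of Lemma \ref{partial}, we have $\tau_n=\tau_{n-1}\circ(\eps+tv^2\bar\eps)$. Hence
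\[
\tau_n(C_w)=\sum_{\text{chains}}\ \prod_j(v^{-k_j}+tv^{k_j+2}).
\]
Multiply by $v^{\ell(w)}$ and use \eqref{koszul}.
\end{proof}

We close by setting $q=1$. Let $\cyc(y)$ be the number of cycles of $y\in S_n$. The monomial characters are the class functions $\phi^\lambda$ with $\ch\phi^\lambda=m_\lambda$.

\begin{cor}\label{cycles}
Let $\theta$ be a real function on $S_n$ such that $\theta(y)$ depends only on $\cyc(y)$. The following are equivalent.
\begin{enumerate}
\item $\sum_yP_{y,w}(1)\theta(y)\geq0$ for every $w\in S_n$.
\item $\theta$ is a nonnegative combination of the monomial characters $\phi^\lambda$.
\item The sum of $\theta$ over the Young subgroup of type $(r,1^{n-r})$ is nonnegative for $1\leq r\leq n$.
\end{enumerate}
\end{cor}
\begin{proof}
The coefficient of $\phi^\lambda$ in $\theta$ is the average of $\theta$ over the Young subgroup $S_\lambda$. Taking $w$ to be the longest element of $S_\lambda$ shows that (1) implies (2). The same description shows that (2) implies (3).

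Assume (3). Choose a linear form $\Lambda$ on polynomials in $z$ with $\Lambda(z^{\cyc(y)})=\theta(y)$. At $v=1$ we have $\Tr_N(y)=N^{\cyc(y)}$. So Theorem \ref{main} gives
\[
\sum_yP_{y,w}(1)\,z^{\cyc(y)}=\sum_i\prod_j(z+e_j(h_i)).
\]
Put $g_r=z(z+1)\cdots(z+r-1)$. The sum of $z^{\cyc(y)}$ over the subgroup in (3) is $z^{n-r}g_r$. Thus $\Lambda(z^{n-r}g_r)\geq0$.

The exponents of $h_i$ take all the values $0,\dots,M-1$ for some $M\geq1$, and no others. So the $i$th product is $g_M$ times factors $z+k$ with $0\leq k<M$. For $0\leq k\leq r$,
\[
(z+k)\,g_r=\frac kr\,g_{r+1}+\Big(1-\frac kr\Big)z\,g_r .
\]
Applying this repeatedly writes each product as a nonnegative combination of the polynomials $z^{n-r}g_r$. Hence $\Lambda$ is nonnegative on each product, and (1) follows.
\end{proof}

\end{document}
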